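\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{lmodern,mathrsfs,amsmath,amssymb}
\usepackage[unicode,pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\QZ}{(\Q/\Z)'}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\mmu}{\boldsymbol{\mu}}
\newcommand{\rmH}{\mathrm H}
\newcommand{\HH}{\mathbb H}
\newcommand{\rmB}{\mathrm B}
\newcommand{\sG}{\mathscr G}
\newcommand{\sF}{\mathscr F}
\newcommand{\sH}{\mathscr H}
\newcommand{\sL}{\mathscr L}
\newcommand{\sO}{\mathscr O}
\newcommand{\CH}{\mathrm{CH}}
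\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cores}{\mathrm{Cores}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\rnr}{\mathrm{rnr}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\et}{\text{\rm\'et}}

\title[Unramified cohomology of arbitrary homogeneous spaces]{A formula for the degree three unramified cohomology of an arbitrary homogeneous space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a formula for the third unramified cohomology group, away from the characteristic, of any homogeneous space of a connected linear algebraic group over any field. No rational point is assumed. For a semisimple group and a finite stabiliser, the formula is written in the cohomology of a profinite group. It extends a theorem of Lagarde on $\SL_N/G$ and solves the general problem raised in that work. The new feature is that the residues of an unramified class need not vanish: they have to be residues of Rost classes. We also determine the negligible classes for every finite stabiliser, including at the prime $2$. As applications, we compute the group for a complex homogeneous space which has an abelian stabiliser but is not retract rational, and we obtain an algorithm over finite fields for stabilisers of any order.
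\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a homogeneous space of a connected linear algebraic group over a field $k$ of exponential characteristic $p$. The unramified cohomology groups of $k(X)$, defined by Colliot-Th\'el\`ene and Ojanguren \cite{CTO}, are stable birational invariants, and one would like to read them off from the stabiliser. The basic example is $X=\SL_N/G$ with $G$ finite, where these groups are obstructions in Noether's problem for $G$. Over $\CC$, the group of degree two was used by Saltman \cite{Sal84} and computed by Bogomolov \cite{Bog}. In degree three, Peyre \cite{Pey08} found a formula which is exact up to $2$-primary torsion. Kahn and Nguyen \cite{KN} then treated constant groups over fields with enough roots of unity. For other stabilisers there are results in degree three on tori \cite{BM} and on classifying spaces of reductive groups \cite{MerNr}.

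The strongest result so far on finite stabilisers is due to Lagarde \cite[Theorem 3.6]{Lag}. For $X=\SL_N/G$, where $G$ is a finite $k$-group of order prime to $p$, it is an exact sequence
\begin{equation}\label{eq:lagarde}
0\to \CH^2(\rmB G)\to \rmH^3_{\mathrm{gnr}}(G\rtimes\Gamma_k,\QZ(2))\to \rmH^3_\nr(k(X),\QZ(2))\to 0,
\end{equation}
whose middle term is the common kernel of a family of group-theoretic residue maps. When $G$ is constant, Lagarde also shows that $\CH^2(\rmB G)$ agrees, up to $2$-primary torsion, with an explicit group of permutation negligible classes.

\subsection{Main results}
The introduction of \cite{Lag} asks for a formula valid for every homogeneous space of a semisimple simply connected group with finite geometric stabiliser. We give such a formula. It requires no rational point, allows any simply connected group and a stabiliser of any order, and is exact at $2$. The method also handles stabilisers of positive dimension, and thereby all homogeneous spaces of all connected linear groups. As in \cite{Lag}, the coefficients are prime to $p$. We do not compute the $p$-primary part in general; see Remark \ref{rmk:ppart} for a case where it vanishes.

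\subsubsection{Two applications}
For a finite subgroup $G$ of a simply connected complex group $S$, the unramified Brauer group of $S/G$ depends only on $G$. The following example shows that this fails in degree three, so that \eqref{eq:lagarde} cannot hold as it stands for groups other than $\SL_N$.

\begin{thm}[Theorem \ref{thm:example}]
There is an embedding of $G=(\Z/2)^6$ in the complex group $S=(\mathrm G_2)^{19}$ such that $\rmH^3_\nr(\CC(S/G),\Q/\Z(2))\simeq\Z/2$.
\end{thm}

Over a finite field, \cite[Theorem 1.3]{Lag} gives an algorithm for stabilisers of odd order prime to $p$. We remove both conditions on the order.

\begin{thm}[Theorem \ref{thm:algo}]
There is an algorithm which takes a finite field $k$ and a finite \'etale $k$-group $G$, and returns $\rmH^3_\nr(k(\SL_N/G),\QZ(2))$.
\end{thm}

\subsubsection{The formula}
By Proposition \ref{prop:reduction}, it is enough to treat a homogeneous space $X$ of a semisimple simply connected group $S$ with smooth geometric stabiliser $G$. The quotient stack $\sG=[X/S]$ is a gerbe over $k$, equal to $\rmB G$ when $X=S/G$. Let $Q(S)$ be the group of quadratic forms on the coroot lattice which are invariant under the Weyl group and the Galois group. Each $q\in Q(S)$ defines a \emph{Rost class} $R_q$ in $\HH(\sG):=\rmH^4_\et(\sG,\Z(2))[1/p]$.

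The conjugacy classes of homomorphisms $\mmu_n\to G$, taken up to Galois action, are called \emph{sectors}. A sector $c$ has a field of definition $k_c$ and a residue map $\partial_c$. We say that $\alpha\in\HH(\sG)$ is \emph{Rost-unramified} if for every $c$ there is a form $q\in Q(S_{k_c})$, depending on $c$, such that $\partial_c(\alpha)=\partial_c(R_q)$. These classes form a subgroup $\HH_\rnr(\sG)$.

If $G$ is finite, then $\HH(\sG)=\rmH^3(\Pi,\QZ(2))$, where $\Pi$ is an extension of $\Gamma_k$ by $G$, possibly non-split. In \S\ref{ss:monomial} we define a subgroup $\rmH^3_\mon(\Pi)$ of \emph{monomial classes}, by corestriction from one universal class of each wreath product $\mmu_n\wr\Z/2$. It contains the subgroup $\rmH^3_\per(\Pi)$ of permutation negligible classes.

\begin{thm}[Theorem \ref{thm:main}]
There is an exact sequence
\[
\big(\CH^2(\sG)\oplus Q(S)\big)[1/p]\longrightarrow \HH_\rnr(\sG)\longrightarrow \rmH^3_\nr(k(X),\QZ(2))\longrightarrow 0 .
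\]
If $G$ is finite, it gives an isomorphism
\[
\rmH^3_\nr(k(X),\QZ(2))\simeq\frac{\rmH^3_\rnr(\Pi)}{\rmH^3_\mon(\Pi)+\langle R_q : q\in Q(S)\rangle},
\]
and $\rmH^3_\mon(\Pi)/\rmH^3_\per(\Pi)$ is killed by $2$.
\end{thm}

The exponent $2$ is optimal (Remark \ref{rmk:Q8}). As in \cite{Pey08} and \cite{Lag}, the proof has three parts: an exact sequence for classes on $X$, a test for ramification over Laurent series fields, and a computation of Chern classes. The main new ingredient is Proposition \ref{prop:key}. It shows that a homomorphism $\mmu_n\to S$ can be extended to a cocharacter over a field which splits no $n$-torsion Brauer classes other than residues of Rost classes.

\subsection{Notation and conventions}
We write $k_s$ for a separable closure of $k$ and $\Gamma_k$ for its Galois group. The letter $n$ denotes a positive integer prime to $p$, and $\QZ(j)$ is the colimit of the $\mmu_n^{\otimes j}$. From now on, \emph{Chow, Picard, Brauer and motivic cohomology groups, as well as $Q(S)$, are tensored with $\Z':=\Z[1/p]$}.

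For a field $K\supset k$, or a profinite group $\Pi$ mapping to $\Gamma_k$, we write $\rmH^3(K)$ and $\rmH^3(\Pi)$ for cohomology with coefficients in $\QZ(2)$. The group $\rmH^3_\nr(k(X))$ consists of the classes of $\rmH^3(k(X))$ whose residue vanishes at every discrete valuation trivial on $k$. The residue $\partial_t:\rmH^3(L((t)))\to\Br(L)$ is normalised by $\partial_t((t)\cup b)=b$.

A homogeneous space is a non-empty smooth $k$-variety with an action which is transitive on geometric points. Its geometric stabiliser is the scheme-theoretic stabiliser of a $k_s$-point.

\section{Preliminaries}

\subsection{Motivic cohomology of weight two}\label{ss:motivic}
For a smooth connected $k$-variety $Y$, put $\HH(Y):=\rmH^4_\et(Y,\Z(2))$. For a field we have $\HH(\Spec K)=\rmH^3(K)$. By \cite[Theorem 1.1]{Kahn} there is an exact sequence
\begin{equation}\label{eq:kahn}
0\longrightarrow \CH^2(Y)\longrightarrow \HH(Y)\longrightarrow \rmH^0(Y,\sH^3)\longrightarrow 0,
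\end{equation}
where $\rmH^0(Y,\sH^3)\subset\rmH^3(k(Y))$ is the group of classes with no residue at the points of codimension one of $Y$. The first map commutes with pullbacks and with finite \'etale pushforwards. Since $p$ is inverted, \'etale motivic cohomology is homotopy invariant, has Gysin sequences and satisfies the projective bundle formula \cite{CD}. In weight one, it gives $\Pic$ in degree $2$ and $\Br$ in degree $3$.

These groups are also defined, functorially, for a smooth quotient stack $[X/S]$. Choose an open subset $U$ of a representation of $S$, with complement of large codimension, on which $S$ acts freely and for which $Y=(X\times U)/S$ is a variety \cite{EG}. We call $Y$ an \emph{approximation} of $[X/S]$. By homotopy invariance and purity, it has the same groups $\HH$, $\CH^2$, $\Pic$ and $\Br$ as $[X/S]$. In particular, a Brauer class on a connected $[X/S]$ is zero as soon as it vanishes at the generic point of $Y$.

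\subsection{Rost classes}
Let $S$ be a semisimple simply connected $k$-group. The Weyl-invariant quadratic forms on the coroot lattice form a Galois module $Q(S_{k_s})$. It has a basis $(q_i)$ indexed by the simple factors of $S_{k_s}$, where $q_i$ takes the value $1$ on the short coroots of the $i$-th factor. The group $\Gamma_k$ permutes this basis, and $Q(S):=Q(S_{k_s})^{\Gamma_k}$.

We use the following result; see \cite{MerInv,MerW2}, and \cite{EKLV} for the split case. There is a decomposition
\begin{equation}\label{eq:BS}
\HH(\rmB S)=\rmH^3(k)\oplus Q(S),
\end{equation}
compatible with field extensions. The class $R_q$ attached to $q\in Q(S)$ vanishes on the trivial torsor. If $T$ is a split maximal torus, then $R_q$ restricts to $q\in\mathrm{Sym}^2(\widehat T)=\CH^2(\rmB T)$. The values $R_q(P)\in\rmH^3(F)$ on $S$-torsors $P$ over fields $F$ are the Rost invariants.

\begin{lem}\label{lem:torsor}
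Let $P$ be an $S$-torsor over a field $F\supset k$.
\begin{enumerate}
\item[(i)] The map $\Br(F)\to\Br(F(P))$ is injective.
\item[(ii)] The map $\rmH^3(F)\to\rmH^0(P,\sH^3)$ is onto, with kernel $\{R_q(P): q\in Q(S_F)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The variety $P_{F_s}\simeq S_{F_s}$ has constant units and trivial Picard group, which gives (i). Assertion (ii) is due to Rost and Merkurjev. We recall how it follows from the computations of \cite[Part II, \S\S6--9]{GMS}, \cite{EKLV} and \cite{MerW2}. The map $\rmH^i_\et(F_s,\Z(2))\to \rmH^i_\et(P_{F_s},\Z(2))$ is bijective for $i\le2$ and for $i=4$. Moreover $\rmH^3_\et(P_{F_s},\Z(2))=Q(S_{F_s})$ and $\CH^2(P)=0$. The Hochschild--Serre spectral sequence and \eqref{eq:kahn} therefore give an exact sequence
\[
Q(S_F)\to\rmH^3(F)\to\rmH^0(P,\sH^3)\to\rmH^1(F,Q(S_{F_s})).
\]
The first map is the Rost invariant up to sign. The last group is zero because $Q(S_{F_s})$ is a permutation module.
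\end{proof}

\subsection{Residues along roots of unity}
Let $h$ be the first Chern class of the tautological line bundle on $\rmB\Gm$, or its restriction to $\rmB\mmu_n$. Let $\tau\in\rmH^1_\et(\rmB\mmu_n,\mmu_n)$ be the tautological class. For a smooth connected variety or quotient stack $Y$, define
\[
j:\rmH^2_\et(Y,\mmu_n)\longrightarrow\HH(Y\times\rmB\mmu_n),\qquad b\longmapsto\beta(\tau\cup b),
\]
where $\beta$ is the integral Bockstein. Write $\bar c_1:\Pic(Y)\to\rmH^2_\et(Y,\mmu_n)$ for the Kummer map. Since $\beta(\tau)=\pm h$, we have
\begin{equation}\label{eq:jc1}
j(\bar c_1(\sL))=\pm\, c_1(\sL)\,h .
\end{equation}

\begin{lem}\label{lem:Bmu}
The map $j$ is injective, and
\[
\HH(Y\times\rmB\mmu_n)=\HH(Y)\oplus j\big(\rmH^2_\et(Y,\mmu_n)\big)\oplus(\Z/n)\,h^2 .
\]
\end{lem}

\begin{proof}
The stack $\rmB\mmu_n$ is the complement of the zero section in a line bundle of class $nh$ on $\rmB\Gm$. The Gysin sequence and the projective bundle formula give an exact sequence
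\[
0\to\HH(Y)\oplus(\Pic(Y)/n)\,h\oplus(\Z/n)\,h^2\to\HH(Y\times\rmB\mmu_n)\to\Br(Y)[n]\to0 .
\]
The Gysin boundary of $\tau$ is $\pm1$, so that of $j(b)$ is, up to sign, the image of $b$ in $\Br(Y)$. We conclude by \eqref{eq:jc1} and the Kummer sequence $0\to\Pic(Y)/n\to\rmH^2_\et(Y,\mmu_n)\to\Br(Y)[n]\to0$.
\end{proof}

We define $\partial:\HH(Y\times\rmB\mmu_n)\to\Br(Y)[n]$ by sending $a+j(b)+mh^2$ to the image of $b$. This map is functorial in $Y$. It is a form of the geometric residue of \cite{KN}. If $Y=\Spec L$, the value of $a+j(b)+mh^2$ on the torsor of $n$-th roots of $t$ over $L((t))$ is $a+(t)\cup b$. Thus $\partial$ computes the residue $\partial_t$ of this value.

\section{Main theorem}

In this section and the next, $S$ is a semisimple simply connected $k$-group, $X$ is a homogeneous space of $S$ with smooth geometric stabiliser $G$, and $\sG=[X/S]$. A point of $\sG$ over a field $K$ is an $S$-torsor $P$ over $K$ with an equivariant map $P\to X$. It comes from $X(K)$ if and only if $P$ is trivial. We still write $R_q$ for the pullback of $R_q$ along $\sG\to\rmB S$.

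\subsection{Rost-unramified classes}
Let $I_n\sG$ be the stack of pairs $(\xi,\mu)$, where $\xi$ is an object of $\sG$ and $\mu:\mmu_n\to\Aut(\xi)$ is a homomorphism. It is the quotient by $S$ of the scheme of pairs $(x,\mu)$ with $x\in X$ and $\mu:\mmu_n\to S$ fixing $x$. Over $k_s$ it is $[\Hom(\mmu_n,G)/G]$. The scheme $\Hom(\mmu_n,G)$ is smooth of finite type and its orbits are open \cite[Expos\'e XI]{SGA3}. Hence $I_n\sG$ has finitely many connected components $\sG_c$, and each is a gerbe over a finite separable extension $k_c$ of $k$. We call them the \emph{sectors of level $n$}. Loughran and Santens \cite{LS} use sectors in the same way to study Brauer groups.

Twisting $\xi$ by a $\mmu_n$-torsor through $\mu$ defines a morphism $e_c:\sG_c\times\rmB\mmu_n\to\sG_{k_c}$. We put
\[
\partial_c:=\partial\circ e_c^*:\HH(\sG_{k_c})\longrightarrow\Br(\sG_c)[n].
\]
For a point $y=(\xi,\mu)$ of $\sG_c$ over a field $L$, let $y_t\in\sG(L((t)))$ be the twist of $\xi$ by the torsor of $n$-th roots of $t$. Then
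\begin{equation}\label{eq:loop}
\partial_c(\alpha)(y)=\partial_t\big(\alpha(y_t)\big)\in\Br(L).
\end{equation}
By \S\ref{ss:motivic}, this property characterises $\partial_c$.

\begin{defn}\label{def:rnr}
A class $\alpha\in\HH(\sG)$ is \emph{Rost-unramified} if for every $n$ and every sector $c$ of level $n$ there exists $q\in Q(S_{k_c})$ such that $\partial_c(\alpha)=\partial_c(R_q)$. We write $\HH_\rnr(\sG)$ for the group of these classes.
\end{defn}

\subsection{Finite stabilisers}\label{ss:finite}
A finite \'etale gerbe $\sF$ over $k$, with geometric automorphism group $G$, is described by its fundamental group
\[
1\longrightarrow G\longrightarrow\Pi\longrightarrow\Gamma_k\longrightarrow1 .
\]
Its $K$-points are the continuous homomorphisms $\Gamma_K\to\Pi$ over $\Gamma_k$, up to conjugation by $G$. If $\sF=[X/S]$ and $x\in X(k_s)$, then $\Pi$ is the stabiliser of $x$ in $S(k_s)\rtimes\Gamma_k$. It equals $G\rtimes\Gamma_k$ when $x$ is rational.

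The gerbe $\sF$ has a finite \'etale cover by the spectrum of a field. By transfer, its rational motivic cohomology of weight $j$ vanishes in degrees greater than $j$. Therefore
\[
\HH(\sF)=\rmH^3(\Pi),\qquad\Br(\sF)=\rmH^2(\Pi,\QZ(1)),
\]
and $\Pic(\sF)$ and $\CH^2(\sF)$ are torsion.

The sectors of level $n$ are the $\Pi$-orbits of homomorphisms $\mu:\mmu_n(k_s)\to G$. The sector of $\mu$ has fundamental group
\[
D_\mu=\{d\in\Pi : d\,\mu(\zeta)\,d^{-1}=\mu({}^d\zeta)\text{ for all }\zeta\},
\]
and its field of definition is fixed by the image of $D_\mu$ in $\Gamma_k$. The morphism $e_c$ corresponds to $\mmu_n\rtimes D_\mu\to\Pi$, $(\zeta,d)\mapsto\mu(\zeta)d$. Up to sign, the residue
\[
\partial_\mu:\rmH^3(\Pi)\longrightarrow\rmH^2(D_\mu,\QZ(1))
\]
is the pullback to $\widehat\Z{}'(1)\rtimes D_\mu$ followed by the Hochschild--Serre edge map, where $\widehat\Z{}'(1)=\lim\mmu_n$. Indeed, both maps satisfy \eqref{eq:loop}. So it is the map $\partial_{\mu,D_\mu}$ of \cite[\S3.1]{Lag}. When $\sG$ is finite, we write $\rmH^3_\rnr(\Pi)$ for $\HH_\rnr(\sG)$.

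\subsection{Monomial classes}\label{ss:monomial}
A class $\chi\in\rmH^1(\Pi,\mmu_n)$ defines a line bundle on $\sF$. For two such classes, let $\chi\cdot\chi'\in\rmH^3(\Pi)$ be the product of the first Chern classes. Up to a universal sign, it is the image of $\chi\cup\delta\chi'$, where $\delta$ is the boundary map of $1\to\mmu_n\to\mmu_{n^2}\to\mmu_n\to1$.

Put $\Delta=\Z/2\times\Gamma_k$ and $\Omega_n=(\mmu_n\times\mmu_n)\rtimes\Delta$, where $\Z/2$ exchanges the factors. This is the fundamental group of $\rmB(\mmu_n\wr\Z/2)$. The two projections define classes $\chi_1,\chi_2\in\rmH^1(\mmu_n^2\rtimes\Gamma_k,\mmu_n)$. Let $\nu_n\in\rmH^3(\Omega_n)$ be the second Chern class of the monomial representation $\mmu_n\wr\Z/2\subset\GL_2$. It plays the role of the Evens norm of $\chi_1$. The next lemma describes it in terms of group cohomology alone.

\begin{lem}\label{lem:nu}
There exists a class in $\rmH^3(\Omega_{n^2})$ which restricts to $\chi_1\cdot\chi_2$ on $\mmu_{n^2}^2\rtimes\Gamma_k$ and to $0$ on $\Delta$. Every such class restricts to $\nu_n$ on $\Omega_n$.
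\end{lem}

\begin{proof}
The class $\nu_{n^2}$ has the two properties, since the permutation representation of $\Z/2$ contains a trivial line. It restricts to $\nu_n$. Let $\gamma\in\rmH^3(\Omega_n)$ be the restriction of the difference of two such classes. We show that $\gamma=0$, using the Hochschild--Serre filtration $F^\bullet$ for the projection to $\Delta$.

On $\Omega_{n^2}$ the difference lies in $F^1$. The inclusion $\mmu_n^2\subset\mmu_{n^2}^2$ induces zero on second exterior powers, hence on $\rmH^2(-,\QZ(2))$. So $\gamma\in F^2$. Now restrict to $(\mmu_n\times1)\rtimes\Gamma_k$, where $\gamma$ vanishes. On the terms $E_2^{2,1}$, this restriction is the Shapiro isomorphism
\[
\rmH^2\big(\Delta,\Hom(\mmu_n^2,\QZ(2))\big)\simeq\rmH^2\big(\Gamma_k,\Hom(\mmu_n,\QZ(2))\big).
\]
No differential reaches the right-hand side, because $\rmH^2(\mmu_n,\QZ(2))=0$. Thus $\gamma\in F^3$, which means that $\gamma$ is inflated from $\Delta$. Its restriction to $\Delta$ is zero, so $\gamma=0$.
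\end{proof}

\begin{defn}
The group $\rmH^3_\mon(\Pi)$ of \emph{monomial classes} is generated by the classes $\Cores_{\Pi'}^\Pi(\varphi^*\nu_n)$, where $\Pi'\subset\Pi$ is open and $\varphi:\Pi'\to\Omega_n$ is a continuous homomorphism over $\Gamma_k$. The group $\rmH^3_\per(\Pi)$ of \emph{permutation negligible classes} is generated by the classes $\Cores_{\Pi'}^\Pi(\chi\cdot\chi')$ with $\chi,\chi'\in\rmH^1(\Pi',\mmu_n)$.
\end{defn}

The second notion goes back to Saltman \cite{Sal95}. We allow all open subgroups, whereas \cite{Lag} uses those of the form $G'\rtimes\Gamma_K$; over a separably closed field the definitions agree.

The products $\chi\cdot\chi'$ are the classes $\varphi^*\nu_n$ for which the induced map $\Pi'\to\Z/2$ is trivial. If this map has a kernel $\Pi''$ of index $2$, then restriction and corestriction give $2\varphi^*\nu_n=\Cores^{\Pi'}_{\Pi''}(\varphi^*\chi_1\cdot\varphi^*\chi_2)$. Hence
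\begin{equation}\label{eq:permon}
2\,\rmH^3_\mon(\Pi)\subset\rmH^3_\per(\Pi)\subset\rmH^3_\mon(\Pi).
\end{equation}

\subsection{Statement of the theorem}

\begin{thm}\label{thm:main}
Let $k$ be a field, let $S$ be a semisimple simply connected $k$-group, and let $X$ be a homogeneous space of $S$ with smooth geometric stabiliser $G$. Put $\sG=[X/S]$.
\begin{enumerate}
\item[(a)] Pullback to the generic point of $X$ gives an exact sequence
\[
\CH^2(\sG)\oplus Q(S)\xrightarrow{(z,q)\mapsto z+R_q}\HH_\rnr(\sG)\longrightarrow\rmH^3_\nr(k(X))\longrightarrow0 .
\]
There is an integer $n$ such that the finitely many sectors of level $n$ suffice in Definition \ref{def:rnr}.
\item[(b)] If $G$ is finite, one can take for $n$ the prime-to-$p$ part of its exponent. Moreover $\CH^2(\sG)=\rmH^3_\mon(\Pi)$, so that
\[
\frac{\rmH^3_\rnr(\Pi)}{\rmH^3_\mon(\Pi)+\{R_q:q\in Q(S)\}}\xrightarrow{\ \sim\ }\rmH^3_\nr(k(X)).
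\]
Replacing $\rmH^3_\mon(\Pi)$ by $\rmH^3_\per(\Pi)$ gives a surjection whose kernel is killed by $2$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:SL}
For $S=\SL_N$, the Rost classes are multiples of a second Chern class. They vanish on points over fields, so their residues are zero by \eqref{eq:loop}. The theorem then reads
\[
0\to\CH^2(\sG)\to\textstyle\bigcap_c\ker(\partial_c)\to\rmH^3_\nr(k(X))\to0 .
\]
If $X$ has a rational point and $G$ is finite of order prime to $p$, this is \eqref{eq:lagarde}; see \cite[Remark 4.5]{Lag}.
\end{rmk}

\section{Proof of the main theorem}

\subsection{Classes on the homogeneous space}

\begin{prop}\label{prop:fund}
The sequence $\CH^2(\sG)\oplus Q(S)\to\HH(\sG)\to\rmH^0(X,\sH^3)\to0$ is exact.
\end{prop}

\begin{proof}
Let $Y=(X\times U)/S$ be an approximation of $\sG$. Put $F=k(Y)$ and let $P$ be the generic fibre of the $S$-torsor $X\times U\to Y$. We have $\rmH^0(X,\sH^3)=\rmH^0(X\times U,\sH^3)$. Since $Y$ is geometrically integral, we also have $Q(S_F)=Q(S)$.

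Let $a\in\rmH^0(X\times U,\sH^3)$. By Lemma \ref{lem:torsor}(ii), it is the image of some $b\in\rmH^3(F)$. Let $y\in Y$ have codimension one. The fibre over $y$ is an $S$-torsor, so it is integral and has multiplicity one. As $a$ has no residue along this fibre, the residue of $b$ at $y$ vanishes over its function field. By Lemma \ref{lem:torsor}(i), this residue is zero. Thus $b\in\rmH^0(Y,\sH^3)$, and $b$ lifts to $\HH(Y)=\HH(\sG)$ by \eqref{eq:kahn}.

By Lemma \ref{lem:torsor}(ii) again, a class $\alpha\in\HH(Y)$ vanishes over $F(P)$ if and only if $\alpha-R_q$ vanishes over $F$ for some $q\in Q(S)$. By \eqref{eq:kahn}, this means that $\alpha-R_q\in\CH^2(Y)$.
\end{proof}

\subsection{Residues of Rost classes}
Gille \cite{Gille} studied residues of Rost invariants by means of Bruhat--Tits theory. For a central homomorphism $\mu$, they are given by Tits algebras; see \cite{GM} and the references there. The following statement covers every $\mu$ and every form of the group. Its proof does not use those results.

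\begin{prop}\label{prop:key}
Let $S$ be a semisimple simply connected group over a field $F\supset k$, and let $\mu:\mmu_n\to S$ be a homomorphism. There is a smooth geometrically integral $F$-variety $W$ with the following properties.
\begin{enumerate}
\item[(i)] Over $F(W)$, the homomorphism $\mu$ extends to a cocharacter $\Gm\to S$.
\item[(ii)] Every class in $\Br(F)[n]$ which vanishes over $F(W)$ is equal to $\partial(\mu^*R_q)$ for some $q\in Q(S)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: construction of $W$.} Let $Z$ be the centraliser of $\mu$. It is connected reductive by Steinberg's theorem \cite[\S8]{Ste}. Call a cocharacter $\lambda$ of $S_{F_s}$ a \emph{small extension} if $\lambda|_{\mmu_n}=\mu$ and the weights of $\lambda$ on the Lie algebra of $S$ lie in $[-n,n]$. Such a cocharacter takes its values in $Z$. We claim that the small extensions form exactly one conjugacy class under $Z$.

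Fix a maximal torus $T$ of $Z_{F_s}$. It is maximal in $S_{F_s}$ and contains the image of $\mu$. Its cocharacter lattice $T_*$ is the coroot lattice, and $\mu$ is an element of $T_*/nT_*$. Every cocharacter of $Z_{F_s}$ can be conjugated into $T$. A lift $\lambda\in T_*$ of $\mu$ is small if and only if $\lambda/n$ is Weyl-conjugate to a point of the closed fundamental alcove. This alcove meets each orbit of the affine Weyl group exactly once \cite[V, \S3 and VI, \S2]{Bou}. Hence a small lift exists, and any two are conjugate under an element of the Weyl group. That element fixes $\mu$, so it is represented in $Z$. This proves the claim.

The scheme of cocharacters of $Z$ is smooth, and its geometric components are the conjugacy classes \cite[Expos\'e XI]{SGA3}. The class of small extensions is Galois-stable, so it defines a geometrically integral component $W$. The universal cocharacter over $W$ extends $\mu$, which proves (i).

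\emph{Step 2: the Picard group.} Fix a small extension $\lambda\in T_*$ and a system of simple roots for which it is dominant. Then $W_{F_s}=Z/M$, where $M$ is the centraliser of $\lambda$. Let $\theta_i$ be the highest root of the $i$-th simple factor of $S_{F_s}$, and put
\[
J=\{i:\langle\theta_i,\lambda\rangle=n\}.
\]
The roots of $Z$ are the roots $a$ with $n\mid\langle a,\lambda\rangle$. The walls of the alcove through $\lambda/n$ give a basis of this root system. It consists of the simple roots orthogonal to $\lambda$, which form a basis for $M$, and of the roots $-\theta_i$ for $i\in J$.

The varieties $Z/T$ and $Z/M$ are locally trivial fibrations in affine spaces over flag varieties of $Z$. So they have constant units and the same Picard groups as those flag varieties. Thus $\Pic(Z/T)$ is free, with one coordinate for each root $a$ in the above basis. Up to a common sign, the line bundle $\sL_\chi$ attached to $\chi\in\widehat T$ has coordinates $\langle\chi,a^\vee\rangle$. The subgroup $\Pic(Z/M)$ is defined by the vanishing of the coordinates at the simple roots of $M$. Hence
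\[
\Pic(W_{F_s})\simeq(\Z')^J\quad\text{and}\quad\rmH^1_\et(W_{F_s},\mmu_n)=0 .
\]
By the Hochschild--Serre spectral sequence, the maps
\begin{equation}\label{eq:inj}
\Pic(W)\to\Pic(W_{F_s})\quad\text{and}\quad\rmH^2(F,\mmu_n)\to\rmH^2_\et(W,\mmu_n)
\end{equation}
are injective.

\emph{Step 3: the line bundle attached to a quadratic form.} The universal cocharacter defines a morphism $u:W\times\rmB\Gm\to\rmB S$. For $q\in Q(S)$, the projective bundle formula gives
\begin{equation}\label{eq:uR}
u^*R_q=c_1(\sL(q))\,h+m(q)\,h^2,\qquad\sL(q)\in\Pic(W),\quad m(q)\in\Z'.
\end{equation}
There is no term in $\HH(W)$ because $R_q$ vanishes on the trivial torsor. The same construction over $F_s$ gives a Galois-equivariant homomorphism $\sL:Q(S_{F_s})\to\Pic(W_{F_s})$. We compute it after pulling back to $Z/T$.

The trivial $S$-torsor over $Z/T$ contains the $T$-torsor $Z\to Z/T$. At the point $zT$ the universal cocharacter is $z\lambda z^{-1}$. Left multiplication by it preserves the fibre $zT$, on which it agrees with right multiplication by $\lambda$. So the pullback of $u$ to $Z/T\times\rmB\Gm$ factors through $\rmB T$, and a character $\chi$ pulls back to $c_1(\sL_\chi)+\langle\chi,\lambda\rangle h$.

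Write $q$ as a sum of products of two characters and take the coefficient of $h$. We find $\sL(q)=\sL_{\chi}$ with $\chi=(\lambda,-)_q$, where $(y,y')_q=q(y+y')-q(y)-q(y')$. Weyl invariance gives
\[
(\lambda,a^\vee)_q=q(a^\vee)\,\langle a,\lambda\rangle
\]
for every root $a$. The coroots $\theta_i^\vee$ are short. Therefore, for $q=\sum m_iq_i$,
\[
\sL(q)=\pm\,(n\,m_i)_{i\in J}\in(\Z')^J .
\]
The kernel of $\sL$ is spanned by the $q_i$ with $i\notin J$, so $J$ is Galois-stable. The span of the $q_i$ with $i\in J$ is then a Galois submodule, which $\sL$ maps isomorphically onto $n\Pic(W_{F_s})$. Taking invariants, we get a surjection
\begin{equation}\label{eq:onto}
\sL:Q(S)\twoheadrightarrow\big(n\Pic(W_{F_s})\big)^{\Gamma_F}.
\end{equation}

\emph{Step 4: proof of} (ii). We identify $\Br(F)[n]$ with $\rmH^2(F,\mmu_n)$. The restriction of $u$ to $W\times\rmB\mmu_n$ is the constant morphism given by $\mu$. By \eqref{eq:uR}, \eqref{eq:jc1} and Lemma \ref{lem:Bmu}, we get
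\[
\partial(\mu^*R_q)_W=\pm\,\bar c_1(\sL(q))\quad\text{in }\rmH^2_\et(W,\mmu_n).
\]
Let $b\in\Br(F)[n]$ vanish over $F(W)$. It vanishes in $\Br(W)$, so $b_W=\bar c_1(\mathscr N)$ in $\rmH^2_\et(W,\mmu_n)$ for some $\mathscr N\in\Pic(W)$. As $b$ vanishes over $F_s$, the class $\mathscr N_{F_s}$ is divisible by $n$. By \eqref{eq:onto} and the first injection in \eqref{eq:inj}, we have $\mathscr N=\sL(q)$ for some $q\in Q(S)$. The second injection gives $b=\pm\partial(\mu^*R_q)$.
\end{proof}

\subsection{Reduction to a finite gerbe}
The next lemma is needed only when $\dim G>0$. It combines Springer's reduction of non-abelian $\rmH^2$ to finite groups \cite[Theorem 3.4]{Spr} with the reduction of torsors to finite subgroups of Chernousov, Gille and Reichstein \cite{CGR}; see also \cite{LA}. The proof follows their method.

\begin{lem}\label{lem:finitegerbe}
Let $k\subset K$ be perfect fields. Let $\sG$ be a gerbe over $k$ whose geometric automorphism group $G$ is a smooth linear group, and let $\xi\in\sG(K)$. There exist a finite \'etale gerbe $\sF$ over $k$ and a morphism $\sF\to\sG$ such that $\xi$ lifts to $\sF(K)$.
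\end{lem}

\begin{proof}
Consider pairs made of an object of $\sG$ and a maximal torus of its automorphism group. They form a gerbe over $k$, because maximal tori are locally conjugate. The point $\xi$ lifts to it, because $\Aut(\xi)$ has a maximal torus over $K$. Its geometric automorphism group is the normaliser of a maximal torus of $G$. So we may assume that $G^0$ is solvable, and we argue by induction on $\dim G$.

Suppose $G^0\ne1$, and let $A$ be the last non-trivial term of its derived series. Dividing the automorphism groups by $A$ gives a gerbe $\sG'$. By induction, the image of $\xi$ in $\sG'(K)$ lifts to a point $\eta$ of a finite \'etale gerbe $\sF_0\to\sG'$, with fundamental group $\Pi_0$. Replace $\sG$ by $\sG\times_{\sG'}\sF_0$. Then $\sG$ is a gerbe over $\sF_0$ banded by a form of the commutative group $A$. It has a class $e\in\rmH^2(\Pi_0,A(\bar k))$.

Let $A_t$ be the torsion subgroup of $A(\bar k)$. The quotient $A(\bar k)/A_t$ is uniquely divisible. So $e$ comes from $\rmH^2(\Pi_0,M_0)$ for some finite submodule $M_0\subset A_t$. For the finite submodules $M$ with $M_0\subset M\subset A_t$, we obtain finite \'etale gerbes $\sF_M\to\sF_0$ banded by $M$, with compatible morphisms to $\sG$.

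Pull back along $\eta$. We claim that $\rmH^i(K,A_t)\to\rmH^i(K,A)$ is surjective for $i=1$ and injective for $i=2$. The group $A$ is canonically the product of a torus and a connected unipotent group, and we treat the factors separately. For a torus, $A(\bar K)/A_t$ is uniquely divisible. For a unipotent group, $\rmH^1(K,A)=0$ because $K$ is perfect. In that case $\rmH^2(K,A_t)=0$ as well: either the characteristic is zero and $A_t=0$, or $A_t$ is $p$-primary and $\mathrm{cd}_p(K)\le1$.

Since $\eta$ lifts to $\xi$, we have $\eta^*e=0$ in $\rmH^2(K,A)$. By injectivity, $\eta$ lifts to $\sF_M(K)$ for $M$ large. The image of this lift in $\sG(K)$ differs from $\xi$ by an element of $\rmH^1(K,A)$. By surjectivity, we can correct the lift after enlarging $M$.
\end{proof}

\subsection{The ramification criterion}

\begin{prop}\label{prop:criterion}
There is an integer $n_0$ prime to $p$ such that the following conditions on $\alpha\in\HH(\sG)$ are equivalent.
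\begin{enumerate}
\item[(1)] The image of $\alpha$ in $\rmH^3(k(X))$ is unramified.
\item[(2)] The class $\alpha$ is Rost-unramified.
\item[(3)] The condition of Definition \ref{def:rnr} holds for the sectors of level $n_0$.
\end{enumerate}
If $G$ is finite, one can take for $n_0$ the prime-to-$p$ part of its exponent.
\end{prop}

\begin{proof}
$(1)\Rightarrow(2)$. Let $c$ be a sector of level $n$. Let $F$ be the function field of an approximation of $\sG_c$, and let $y=(\xi,\mu)\in\sG_c(F)$ be its generic point. The field $k_c$ is algebraically closed in $F$. Let $P$ be the $S$-torsor underlying $\xi$, and put $S'=\Aut_S(P)$, an inner form of $S_F$. We apply Proposition \ref{prop:key} to $\mu:\mmu_n\to\Aut(\xi)\subset S'$ and obtain a variety $W$. Put $L_0=F(W\times P)$.

The $S$-torsor underlying $y_t$ is the twist of $P$ by $\mu_*(t)\in\rmH^1(F((t)),S')$. Over $L_0((t))$, the class $\mu_*(t)$ is trivial by Hilbert's Theorem 90, because $\mu$ factors through $\Gm$. The torsor $P$ is trivial there too. So $y_t$ lifts to a point $x_0\in X(L_0((t)))$.

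Let $L=L_0(S)$ and let $s\in S(L)$ be the generic point. The point $sx_0\in X(L((t)))$ is again a lift of $y_t$. It lies over the generic point of $X$, since $L((t))$ contains the function field of $S$ over $L_0((t))$ and the orbit map of $x_0$ is dominant. We get an embedding $k(X)\subset L((t))$. The $t$-adic valuation induces a trivial or discrete valuation on $k(X)$, which is trivial on $k$. By (1), the residue of $\alpha(y_t)$ vanishes in $\Br(L)$.

By \eqref{eq:loop}, the class $\partial_c(\alpha)(y)\in\Br(F)[n]$ therefore vanishes over $L$. Applying Lemma \ref{lem:torsor}(i) twice, we see that it vanishes over $F(W)$. By Proposition \ref{prop:key}, it equals $\partial(\mu^*R_{q'})$ for some $q'\in Q(S')$.

Twisting by $P$ is an equivalence $\rmB S'\simeq\rmB S_F$. By \eqref{eq:BS}, it takes $R_{q'}$ to a class $a+R_q$ with $a\in\rmH^3(F)$ and $q\in Q(S_F)=Q(S_{k_c})$. The constant $a$ has no residue. Hence $\partial_c(\alpha)$ and $\partial_c(R_q)$ agree at $y$, and they are equal by \S\ref{ss:motivic}.

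$(2)\Rightarrow(3)$ holds for any $n_0$.

$(3)\Rightarrow(1)$. We first define $n_0$. Apply Lemma \ref{lem:finitegerbe} to the perfect closures of $k$ and $k(X)$, and descend to a finite level. We obtain finite purely inseparable extensions $k_1/k$ and $K_1/k(X)$ with $k_1\subset K_1$, a finite \'etale gerbe $\sF$ over $k_1$ and a morphism $f:\sF\to\sG$. We also obtain $\eta\in\sF(K_1)$ such that $f(\eta)$ is the image of the generic point of $X$. If $G$ is finite, we simply take $\sF=\sG$. Let $1\to G_1\to\Pi_1\to\Gamma_k\to1$ be the fundamental group of $\sF$, and let $n_0$ be the prime-to-$p$ part of the exponent of $G_1$.

Assume (3). Let $v$ be a discrete valuation of $k(X)$ trivial on $k$, and let $\ell\ne p$ be a prime. For a finite extension $K$ of the completion of $K_1$ at $v$, the point $\eta$ gives a homomorphism $\varphi:\Gamma_K\to\Pi_1$. It maps the inertia group into the finite group $G_1$. Take $K$ large enough inside the fixed field of a pro-$\ell$ Sylow subgroup. Then its degree is prime to $\ell$, and the image of inertia is an $\ell$-group. Let $\kappa$ be the residue field of $K$. We show that the residue $\partial_K\big(\alpha(f\eta)\big)\in\Br(\kappa)$ is zero. The ramification index and the residue degree of $K$ over $v$ are prime to $\ell$, so this proves that the $\ell$-primary part of $\partial_v(\alpha)$ vanishes. As $\ell$ and $v$ are arbitrary, (1) follows.

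The homomorphism $\varphi$ factors through the tame quotient of $\Gamma_K$. A compatible system of roots of a uniformiser identifies this quotient with $\widehat\Z{}'(1)\rtimes\Gamma_\kappa$. So $\varphi$ is given by homomorphisms $\mu:\mmu_{n_0}\to G_1$ and $\Gamma_\kappa\to D_\mu$, that is, by a $\kappa$-point $z$ of $I_{n_0}\sF$. Its image $y$ in $I_{n_0}\sG$ lies in some sector $c$. The embedding $k_c\to\kappa$ lifts to $K$ by Hensel's lemma.

By (3), there is $q\in Q(S_{k_c})$ such that $\gamma=\alpha-R_q$ satisfies $\partial_c(\gamma)=0$. The point $f\eta$ comes from $X(K)$, so $R_q(f\eta)=0$. The class $f^*\gamma$ lies in the cohomology of an open subgroup of $\Pi_1$. The fields $K$ and $\kappa((t))$ have the same tame Galois group, and the points $\eta$ and $z_t$ are given by the same homomorphism on it. Residues can be computed on the tame quotient. Using \eqref{eq:loop}, we conclude that
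\[
\partial_K\big(\alpha(f\eta)\big)=\partial_K\big(\gamma(f\eta)\big)=\partial_t\big(\gamma(y_t)\big)=\partial_c(\gamma)(y)=0 .\qedhere
\]
\end{proof}

\subsection{Negligible classes}
We follow Peyre's plan \cite[Proposition 4.3]{Pey08} of passing to a Sylow subgroup and inducing from line bundles. Taking a Sylow subgroup of $\Pi$ rather than of $G$ removes the assumption that $G$ is constant. The classes $\nu_n$ account for the prime $2$.

\begin{prop}\label{prop:neg}
For every finite \'etale gerbe $\sF$ over $k$ with fundamental group $\Pi$, we have $\CH^2(\sF)=\rmH^3_\mon(\Pi)$.
\end{prop}

A vector bundle on $\sF$ is a finite-dimensional $k_s$-vector space with a continuous semilinear action of $\Pi$. Pushforward along a finite \'etale cover corresponds to induction.

\begin{lem}\label{lem:induced}
Suppose that $\Pi$ is a pro-$\ell$ group with $\ell\ne p$. Then every irreducible vector bundle $E$ of rank at least $2$ is induced from an open normal subgroup of index $\ell$.
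\end{lem}

\begin{proof}
It suffices to write $E$ as a direct sum of at least two non-zero subspaces permuted by $\Pi$. Indeed, $\Pi$ then permutes them transitively, so $E$ is induced from the stabiliser of one of them. This stabiliser lies in a normal subgroup of index $\ell$.

Let $\bar G$ be the image of $G$ in $\GL(E)$ and let $C\subset\bar G$ be the subgroup of scalars. Suppose first that $C\ne\bar G$. The pro-$\ell$ group $\Pi$ acts by conjugation on the non-trivial $\ell$-group $\bar G/C$, so it fixes an element $gC\ne C$. The group generated by $g$ and $C$ is abelian, non-scalar and normalised by $\Pi$. Its eigenspaces give the decomposition.

Suppose now that $C=\bar G$. Then $\Pi$ acts on $\mathrm{End}_{k_s}(E)$ through $\Gamma_k$. By Galois descent, the invariants form a central simple $k$-algebra of degree $\dim E\ge2$. It is a division algebra by Schur's lemma. The eigenspaces of a separable maximal subfield give the decomposition.
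\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:neg}]
Monomial classes are pushforwards of Chern classes, so they lie in $\CH^2(\sF)$.

For the converse we use two standard facts about an approximation $Y$ of $\sF$. First, $K_0(\sF)\to K_0(Y)$ is onto, by homotopy invariance and localisation \cite{Tho}. Second, the elements of $K_0(Y)$ of rank zero and trivial determinant are those supported in codimension at least $2$, and on them $c_2$ is minus the associated cycle \cite[Example 15.3.6]{Ful}. Consequently $c_2(K_0(\sF))$ generates $\CH^2(\sF)$. Moreover, for a finite \'etale cover $\pi$,
\begin{equation}\label{eq:RR}
c_2(\pi_*e)=\pi_*c_2(e)\quad\text{if $e$ has rank zero and trivial determinant.}
\end{equation}
Write $\equiv$ for congruence modulo $\rmH^3_\mon(\Pi)$. Since $\Pic(\sF)$ is torsion, a product of two first Chern classes is of the form $\chi\cdot\chi'$. By the Whitney formula, $c_2$ is therefore additive modulo $\rmH^3_\mon(\Pi)$.

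\emph{The pro-$\ell$ case.} Suppose that $\Pi$ is pro-$\ell$ with $\ell\ne p$. We prove that $c_2(E)\equiv0$ for every vector bundle $E$, by induction on the rank and for all such gerbes at once. By additivity, we may assume that $E$ is irreducible of rank at least $2$. By Lemma \ref{lem:induced}, we have $E=\pi_*E'$ for a cyclic cover $\pi$ of degree $\ell$. As $\Gamma_k$ is pro-$\ell$, the field $k$ contains $\mmu_\ell$. So $\pi_*\sO$ is a sum of line bundles, and $c_2(\pi_*\sO)\equiv0$.

Let $r$ be the rank of $E'$ and put $\sL=\det E'$. The element $[E']-[\sL]-(r-1)[\sO]$ has rank zero, trivial determinant and second Chern class $c_2(E')$. By \eqref{eq:RR} and the induction hypothesis,
\[
c_2(E)-c_2(\pi_*\sL)\equiv\pi_*c_2(E')\equiv0 .
\]
It remains to treat $\pi_*\sL$. The line bundle $\sL$ comes from a $\mmu_n$-torsor, with $n$ a power of $\ell$. If $\ell=2$, this torsor on the double cover defines a $(\mmu_n\wr\Z/2)$-torsor on $\sF$ whose associated bundle is $\pi_*\sL$. Hence $c_2(\pi_*\sL)$ is of the form $\varphi^*\nu_n$. If $\ell$ is odd, apply \eqref{eq:RR} to $[\sL]+[\sL^{-1}]-2[\sO]$. The bundles $\pi_*\sL$ and $\pi_*\sL^{-1}$ are dual, so they have the same $c_2$. We get
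\[
2\,c_2(\pi_*\sL)\equiv-\pi_*\big(c_1(\sL)^2\big)\equiv0 .
\]
As $\rmH^3(\Pi)$ is $\ell$-primary, $c_2(\pi_*\sL)\equiv0$.

\emph{The general case.} Let $z\in\CH^2(\sF)$ have order a power of a prime $\ell\ne p$. A pro-$\ell$ Sylow subgroup $\Pi_\ell\subset\Pi$ is the fundamental group of a finite \'etale gerbe over an algebraic extension of $k$. This gerbe is the limit of the covers of $\sF$ attached to the open subgroups containing $\Pi_\ell$. By the first case, the restriction of $z$ to $\Pi_\ell$ is monomial. Its expression involves finitely many finite \'etale covers and torsors. These, and the equality itself, descend to a finite stage. So the restriction of $z$ to some open subgroup of index prime to $\ell$ is monomial. Applying corestriction gives $z\in\rmH^3_\mon(\Pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\rmH^3_\nr(k(X))\subset\rmH^0(X,\sH^3)$, part (a) follows from Propositions \ref{prop:fund} and \ref{prop:criterion}. Part (b) follows from Propositions \ref{prop:criterion} and \ref{prop:neg} together with \eqref{eq:permon}.
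\end{proof}

\section{Arbitrary connected linear groups}

Standard reductions show that the assumptions of Theorem \ref{thm:main} cause no loss of generality.

\begin{prop}\label{prop:reduction}
Let $X_0$ be a homogeneous space of a smooth connected linear $k$-group $H$, with arbitrary stabiliser. One can construct a semisimple simply connected $k$-group $S$ and a homogeneous space $X$ of $S$ with smooth geometric stabiliser such that $\rmH^3_\nr(k(X_0))\simeq\rmH^3_\nr(k(X))$. If $H$ is semisimple and $X_0$ has a finite stabiliser, then so does $X$.
\end{prop}

\begin{proof}
In positive characteristic, we first divide $H$ and $X_0$ by the $r$-th Frobenius kernel of $H$. This changes the function field by a finite purely inseparable extension, which does not affect $\rmH^3_\nr$. For $r$ large, the stabiliser becomes smooth, and the geometric unipotent radical of the group becomes defined and split over $k$.

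Next we divide by the unipotent radical. The generic fibre of the quotient map is a homogeneous space of a split unipotent group, hence an affine space \cite{Ros}. So we may assume that $H$ is reductive.

Then $H$ is a quotient of $S_1\times T$, with $S_1$ semisimple simply connected and $T$ a quasi-trivial torus. Embed $T$ in some $\SL_N$ and put $X=(\SL_N\times X_0)/T$. This is a homogeneous space of $S=\SL_N\times S_1$. Torsors under $T$ are generically trivial and $T$ is rational. So $X$ is birational to $(\SL_N/T)\times X_0$, and $\SL_N/T$ is stably rational. Thus $X$ and $X_0$ are stably birational. Finally, we repeat the first step to make the stabiliser smooth. If $H$ is semisimple, we take $T=1$ and $N=1$, and finite stabilisers remain finite.
\end{proof}

\section{Examples over the complex numbers}

Let $G=(\Z/2)^6$, with basis $e_1,\dots,e_6$, and let $x_1,\dots,x_6$ be the dual basis of $\widehat G$. A triple $(x,x',x'')$ of characters defines a homomorphism $G\to\mmu_2^3\subset\mathrm G_2$, where $\mmu_2^3$ changes the signs of the three standard generators of the octonions. Take the eighteen triples $(x_a,x_b,x_c)$ with $a<b<c$ other than $(x_1,x_2,x_3)$ and $(x_4,x_5,x_6)$, together with $(x_1+x_4,\,x_2+x_5,\,x_3+x_6)$. They define an embedding of $G$ in $S=(\mathrm G_2)^{19}$. The linear algebra below is that of Peyre \cite{Pey93}, who used it for function fields of products of quadrics.

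\begin{thm}\label{thm:example}
We have $\rmH^3_\nr(\CC(S/G))\simeq\Z/2$. In particular $S/G$ is not retract rational, although $\SL_N/G$ is stably rational.
\end{thm}

\begin{proof}
Here $\Pi=G$. The group $\rmH^3(G)$ is killed by $2$, so it is the image of $\rmH^3(G,\Z/2)=\mathrm{Sym}^3\widehat G$. Evaluation on the generic torsor over $\CC(t_1,\dots,t_6)$ identifies $\rmH^3(G)/\CH^2(\rmB G)$ with $\bigwedge^3\widehat G$. Likewise $\Br(\rmB G)=\bigwedge^2\widehat G$. The sectors of level $2$ are the elements $g\in G$. By \eqref{eq:loop}, the residue at $g$ is the contraction $\iota_g:\bigwedge^3\widehat G\to\bigwedge^2\widehat G$.

The Rost invariant of the octonion algebra $(a,b,c)$ is the symbol $(a)\cup(b)\cup(c)$ \cite{GMS}. So the Rost classes span the subspace $R\subset\bigwedge^3\widehat G$ generated by our nineteen products $x\wedge x'\wedge x''$. These are linearly independent and vanish on
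\[
f=e_1\wedge e_2\wedge e_3+e_4\wedge e_5\wedge e_6 .
\]
Since $\bigwedge^3\widehat G$ has dimension $20$, the space $R$ is the hyperplane $f^\perp$. Theorem \ref{thm:main} gives
\[
\rmH^3_\nr(\CC(S/G))=\big\{\omega\in{\textstyle\bigwedge^3}\widehat G:\iota_g\omega\in\iota_gR\text{ for all }g\in G\big\}\big/R .
\]

Let $g=g'+g''$ be non-zero, with $g'\in\langle e_1,e_2,e_3\rangle$ and $g''\in\langle e_4,e_5,e_6\rangle$. Then
\[
f\wedge g=e_1\wedge e_2\wedge e_3\wedge g''+e_4\wedge e_5\wedge e_6\wedge g'\ne0 .
\]
So $f$ has non-zero image in $\bigwedge^3(G/\langle g\rangle)$, and there is $\omega_g\notin R$ with $\iota_g\omega_g=0$. It follows that $\iota_gR=\iota_g(\bigwedge^3\widehat G)$. Every $\omega$ thus satisfies the residue conditions, and the group is $\bigwedge^3\widehat G/R\simeq\Z/2$.
\end{proof}

No non-zero $\omega$ is killed by all the $\iota_g$. Requiring the residues to vanish, as in \eqref{eq:lagarde}, would therefore give the trivial group in this example.

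\begin{rmk}\label{rmk:Q8}
Let $G$ be the quaternion group of order $8$, over $\CC$. The group $\rmH^3(G)\simeq\Z/8$ is generated by the second Chern class of the faithful two-dimensional representation, so it equals $\rmH^3_\mon(G)$. Every character of a subgroup of $G$ has order dividing $4$, so $\rmH^3_\per(G)$ is killed by $4$. By \eqref{eq:permon}, it has index exactly $2$. Hence the kernel in the last assertion of Theorem \ref{thm:main} is $\Z/2$ for $X=\SL_2/G$. Such discrepancies at the prime $2$ were first studied by Saltman \cite{Sal95}.
\end{rmk}

\section{Finite fields}

\begin{thm}\label{thm:algo}
There is an algorithm which takes a finite field $k$ and a finite \'etale $k$-group $G$, and returns $\rmH^3_\nr(k(\SL_N/G))$ for any embedding $G\subset\SL_N$.
\end{thm}

\begin{proof}
Let $\Pi=G\rtimes\Gamma_k$ and let $n$ be the prime-to-$p$ part of $|G|$. By Theorem \ref{thm:main} and Remark \ref{rmk:SL}, we must compute the quotient of $\bigcap_\mu\ker(\partial_\mu)$ by $\rmH^3_\mon(\Pi)$. Here $\mu$ runs over the finite set $\Hom(\mmu_n(k_s),G)$.

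We first give a finite set of generators of $\rmH^3_\mon(\Pi)=\CH^2(\rmB G)$, a group killed by $n$. Let $k'/k$ be a finite extension which splits $G$ and contains $\mmu_n$. Then $\Gamma_{k'}$ is an open normal subgroup of $\Pi$. For each prime $\ell\mid n$, run the proof of Proposition \ref{prop:neg} with the inverse image of an $\ell$-Sylow subgroup of $\Pi/\Gamma_{k'}$ in place of $\Pi_\ell$. The corresponding field contains $\mmu_\ell$, and the Picard and Chow groups are $\ell$-primary. The second case of Lemma \ref{lem:induced} does not occur, by Wedderburn's theorem. In the first case, $\Gamma_{k'}$ centralises $G$ and preserves each eigenspace. So all the subgroups which occur contain $\Gamma_{k'}$. By Hilbert's Theorem 90, the Picard groups which occur embed in character groups of subgroups of $G$, so they are killed by $n$. Therefore the classes $\Cores_{\Pi'}^\Pi(\varphi^*\nu_n)$ with $\Pi'\supset\Gamma_{k'}$ generate $\rmH^3_\mon(\Pi)$. There are finitely many such pairs $(\Pi',\varphi)$, and they can be listed.

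Each profinite group in this computation has the form $A\rtimes\widehat\Z$, with $A$ finite and $\widehat\Z$ the Galois group of a finite field. Let $m$ be the prime-to-$p$ part of a common multiple of the orders $|A|$. Let $(i,j)$ be $(3,2)$ or $(2,1)$. By restriction to $\widehat\Z$ and corestriction, $m$ kills the cohomology with coefficients in $\QZ(j)$ in degrees $i-1$ and $i$. Hence $\rmH^i(-,\QZ(j))$ is the image of $\rmH^i(-,\mmu_m^{\otimes j})\to\rmH^i(-,\mmu_{m^2}^{\otimes j})$.

With finite coefficients, $A\rtimes\widehat\Z$ has the same cohomology as the discrete group $A\rtimes\Z$. The latter has an explicit free resolution of finite type, built from the bar resolution of $A$. Cohomology groups, pullbacks, corestrictions, Bocksteins and cup-products are therefore computed by linear algebra. Lemma \ref{lem:nu} then gives $\nu_n$, and Lemma \ref{lem:Bmu} applied to $\mmu_n\rtimes D_\mu$ gives $\partial_\mu$.
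\end{proof}

\begin{rmk}\label{rmk:ppart}
In the setting of Theorem \ref{thm:main}(b), nothing is lost by inverting $p$ if $k$ is perfect of characteristic $p>0$. Indeed, the fixed field of a pro-$p$ Sylow subgroup of $\Gamma_k$ is perfect of cohomological dimension at most $1$. Over it, $S$ is quasi-split and $X$ has a rational point \cite[III, \S2]{Ser}. The stabiliser of this point has a Galois-stable $p$-Sylow subgroup $G_p$. By \cite{BT}, the group $G_p$ lies in the unipotent radical $U$ of a Borel subgroup defined over that field. So $S/G_p$ is birational to the product of $U/G_p$ and an opposite Borel subgroup. The first factor is an affine space \cite{Ros}, and the second is rational because its maximal torus is quasi-trivial.

Thus $k(X)$ has an extension of degree prime to $p$ which is purely transcendental over a finite extension $k'$ of $k$. Since $k'$ is perfect, $\rmH^3(k',\Q_p/\Z_p(2))=0$. By restriction and corestriction, $k(X)$ has no non-zero unramified class with these coefficients.
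\end{rmk}

\end{document}
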